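\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cb}{C_{\bullet}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tPsi}{\widetilde{\Psi}}
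\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Triangulated monoidal categorifications beyond finite type]{Triangulated monoidal categorifications\\ beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a quiver without loops or $2$-cycles we attach a symmetric monoidal category $\HH$ whose indecomposable objects are Laurent monomials. We define an exactness property under which a bounded complex over $\HH$ is determined by its first term. We prove that every cluster monomial is the Euler characteristic of such a complex. The same holds for the full $q$-character of every simple module, real or not, in the Hernandez--Leclerc category of any untwisted quantum affine algebra. These complexes are indecomposable, and every exchange relation lifts to a non-split distinguished triangle. This extends to all quivers and all Dynkin types a program proposed by Casbi for quivers of types $A$ and $D$. We also show that the middle terms of the exchange triangles cannot all be tensor products, already in type $A_2$.
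\end{abstract}

\maketitle

\section{Introduction}

In a monoidal categorification in the sense of Hernandez and Leclerc \cite{HL10}, cluster monomials are classes of simple objects and exchange relations come from short exact sequences. The basic examples are categories of modules over quantum affine algebras \cite{HL10,HL16,BC,KKOP}, where cluster expansions are truncated $q$-characters.

Casbi \cite{C1} proposed a triangulated counterpart of this theory. One looks for a symmetric monoidal additive category whose indecomposable objects are Laurent monomials. A cluster variable should be the Euler characteristic of a complex which is singled out by its first term and an exactness property, and exchange relations should come from mapping cones. The main theorems of \cite{C1} assert this for Dynkin quivers of types $A$ and $D$, and hence for the truncated $q$-characters of the corresponding modules $L[\beta]$ in the category $\mathcal{C}^{(1)}_{\xi}$. The exchange relations treated there all involve an initial variable. The sequel \cite{C2} uses another category. It treats the standard modules of $\mathcal{C}^{(1)}_{\xi}$ for acyclic quivers without multiple edges that have a height function, and the cluster variables of type $A$. Two further goals are formulated in \cite{C1}: to reach cluster algebras that do not come from Lie theory, and to reach the untruncated $q$-characters of the category $\mathcal{C}_{\ZZ}$. We address both.

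Our input is a lattice $M$ of exponents, with vectors $y_i\in M$ indexed by the vertices. For a cluster algebra the $y_i$ are the columns of the exchange matrix, and for a quantum affine algebra they are the exponents of the monomials $A_{i,a}^{-1}$. Over an algebraically closed field $\kk$, we let $\HH$ be the category of graded free modules of finite rank over
$$R=\kk[\eta_{i,r}\mid i\in I,\ r\geq 0]\,/\,(\eta_{i,r}\eta_{j,s}\mid i\neq j),\qquad \deg\eta_{i,r}=(y_i,1)\in M\times\ZZ .$$
Its indecomposable objects are denoted by $Y^m\langle n\rangle$, and its split Grothendieck ring is $\ZZ[M][\mathsf f^{\pm1}]$, with $[Y^m\langle n\rangle]=x^m\mathsf f^n$. For a complex in the bounded homotopy category $\KK$ of $\HH$ we put
$$\chi(\Cb)=\sum_n(-1)^n[C_n]\big|_{\mathsf f=-1}.$$
In Definition~\ref{def:exact} we introduce \emph{strongly exact} complexes. As in \cite{C1}, certain morphisms vanishing on one differential must factor through the next one. The definition refers neither to mutations nor to quantum groups. Our category and our class of test morphisms differ from those of \cite{C1}, and Remark~\ref{rk:source} explains why a change is needed already in type $A_3$.

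The results cover every cluster algebra of geometric type whose exchange matrix $(b_{ij})$ satisfies the following condition, where $\ell$ is the characteristic exponent of $\kk$.
\begin{itemize}
\item[$(*)$] There are positive integers $c_i$ with $b_{ij}c_j=-b_{ji}c_i$ such that $\gcd(c_i,c_j)$ is a power of $\ell$, possibly $1$, for all $i\neq j$.
\end{itemize}
This holds in any characteristic for \emph{every quiver without loops or $2$-cycles}. With $\ell=2$ it also holds in the finite types $B$, $C$, $F$ and $G$.

\begin{thm}\label{thm:1}
For each $g\in M$ there is, up to isomorphism, at most one strongly exact complex $\Cb[g]$ with $C_0[g]=Y^g$. Its endomorphism ring in $\KK$ is $\kk$, so it is indecomposable. It exists if $g$ is the $g$-vector of a cluster monomial, and if $g$ is a dominant monomial.
\end{thm}

Indecomposability is raised as a question in \cite{C1} for the complexes considered there.

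\begin{thm}\label{thm:2}
\begin{enumerate}
\item Under $(*)$, every cluster monomial $u$ satisfies $\chi(\Cb[g])=u$, where $g$ is its $g$-vector.
\item Let $\mathfrak g$ be any simple complex Lie algebra and $\kk=\CC$. For every dominant monomial $\mm$ in the variables $Y_{i,q^p}$, $p\in\ZZ$, we have $\chi(\Cb[\mm])=\chi_q(L(\mm))$.
\end{enumerate}
\end{thm}

Truncated $q$-characters, including those of the $L[\beta]$ in types $E_6,E_7,E_8$, are obtained from quotient complexes (Corollary~\ref{cor:trunc}). From now on we also write $\Cb[u]$ for the complex of a cluster monomial $u$.

\begin{thm}\label{thm:3}
Assume $(*)$. Let $uu'=M_++M_-$ be any exchange relation, where $M_+$ contains the leading monomial of $uu'$. For some $n>0$ there is a non-split distinguished triangle
$$\Cb[M_-]\langle n\rangle[-n]\longrightarrow X_\bullet\longrightarrow\Cb[M_+]\longrightarrow \Cb[M_-]\langle n\rangle[1-n]$$
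in which $X_\bullet$ is an exact complex with the same terms as $\Cb[u]\otimes\Cb[u']$. If $u$ or $u'$ is initial, one can take $X_\bullet=\Cb[u]\otimes\Cb[u']$.
\end{thm}

One would like the last assertion for all exchange relations. This is false for every quiver with a simple arrow, and the obstruction applies to a large class of categories, symmetric or not (Proposition~\ref{prop:nogo}). We leave open the skew-symmetrizable matrices that do not satisfy $(*)$.

The proofs read the differential of a complex as a family of operators, as in the correspondence of Bernstein--Gelfand--Gelfand \cite{BGG}. Exactness then turns into relations of the kind that define shifted quiver Yangians \cite{LY,GLY,Li}. The behaviour of such algebras under mutation is the subject of a conjecture in \cite{LY} and is studied by odd reflections in \cite{Bao}. Related categories built from cohomological Hall algebras appear in \cite{GGL,FSYZ}. We prove directly the statement about mutation that we need. For $q$-characters we borrow the idea of twisting by Cartan series from Gautam and Toledano Laredo \cite{GTL}. No result of \cite{C1,C2} is used in the proofs.

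Section~\ref{sec:background} fixes notation. Sections~\ref{sec:category} and~\ref{sec:exact} introduce $\HH$ and the exact complexes, and prove uniqueness. Section~\ref{sec:mutation} deals with mutation. Cluster monomials and exchange triangles are treated in Section~\ref{sec:cluster}, and $q$-characters in Section~\ref{sec:q}.

\section{Cluster algebras and $q$-characters}\label{sec:background}

\subsection{Exchange data}
An \textbf{exchange datum} consists of a free abelian group $M$, linearly independent elements $y_i\in M$ and linear forms $m\mapsto m_i$ on $M$, for $i$ in a set $I$. We require that each $m$ has only finitely many non-zero $m_i$, and that the integers $b_{ij}:=(y_j)_i$ satisfy $(*)$. We write $m\leq m'$ if $m'-m\in\sum_i\NN y_i$, and $[a]_+=\max(a,0)$.

\subsection{Cluster algebras}
We follow \cite{FZ}. Let $\widetilde B$ be an extended exchange matrix with rows indexed by a finite set $\widetilde I$ and columns $y_j$ indexed by $I\subset\widetilde I$. We assume that it has full rank. This is no restriction, since one can add frozen variables and set them equal to $1$ at the end. With $M=\ZZ^{\widetilde I}$ and its coordinates we obtain an exchange datum. Frozen variables are inverted.

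For $k\in I$ and $m\in M$, define $m'$ by $m'_k=-m_k$ and $m'_i=m_i+[b_{ik}]_+m_k$ for $i\neq k$. The columns of $\mu_k\widetilde B$ are the images under $m\mapsto m'$ of
\begin{equation}\label{eq:columns}
-y_k\qquad\text{and}\qquad y_j+[-b_{kj}]_+\,y_k\quad(j\neq k).
\end{equation}
The monomials in the mutated cluster $x'$ are
\begin{equation}\label{eq:xmut}
x'^{\,m'}=x^m(1+x^{-y_k})^{-m_k}.
\end{equation}
Full rank and condition $(*)$ are preserved, with the same $c_i$.

\subsection{Quantum affine algebras}\label{sec:qaa}
Let $\mathfrak g$ have nodes $I_0$ and symmetrized Cartan matrix $(B_{ij})$, with $B_{ii}=2d_i$, and assume that $q$ is not a root of unity. Let $M$ be the group of Laurent monomials in the $Y_{i,p}=Y_{i,q^p}$, for $i\in I_0$ and $p\in\ZZ$. For $i\in I_0$ and a monomial $m=\prod Y_{j,p}^{u_{j,p}}$ put
$$m^{(i)}(z)=\prod_p\Big(\frac{z-p+d_i}{z-p-d_i}\Big)^{u_{i,p}}.$$
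The monomials $A_{j,b}=A_{j,q^b}$ of \cite{FR} are multiplicatively independent, and $A_{j,b}^{(i)}(z)=(z-b+B_{ij})/(z-b-B_{ij})$. Take $I=I_0\times\ZZ$ and $y_{(j,b)}=A_{j,b}^{-1}$, and let $m_{(i,a)}$ be the order of vanishing of $m^{(i)}$ at $z=a$. This is an exchange datum, with the skew-symmetric matrix
$$b_{(i,a),(j,b)}=\delta_{a-b,B_{ij}}-\delta_{a-b,-B_{ij}}$$
of the infinite quiver in \cite{HL16}.

We use the Yangian of $\mathfrak g$ with $\hbar=2$. It has Drinfeld generators $x^\pm_{i,r}$ and commuting series $\xi_i(z)=1+2\sum_{r\ge0}\xi_{i,r}z^{-r-1}$. Extend $w^r\mapsto x^\pm_{i,r}$ to linear maps $f\mapsto x_i^\pm(f)$ on $\CC[w]$. Write $\Res$ for the coefficient of $z^{-1}$, rational functions being expanded at infinity. The defining relations include
\begin{equation}\label{eq:yangian}
\xi_i(z)\,x_j^\pm(f)=x_j^\pm\Big(\frac{z-w\pm B_{ij}}{z-w\mp B_{ij}}f\Big)\xi_i(z),\qquad
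[x_i^+(f),x_j^-(h)]=\tfrac12\delta_{ij}\Res (fh\,\xi_i).
\end{equation}

\begin{thm}[{Gautam--Toledano Laredo \cite[Sections 3, 6, 7]{GTL}}]\label{thm:GTL}
For each dominant $\mm\in M$ there is a finite-dimensional simple Yangian module $W=\bigoplus_{m\in M}W_m$ of highest weight $(\mm^{(i)})_i$. Here $W_m$ is the joint generalized eigenspace of the $\xi_i(z)$ with eigenvalues $m^{(i)}(z)$, and
$$\chi_q(L(\mm))=\sum_m\dim W_m\cdot m .$$
On $W$ each $\xi_i(z)$ is rational, and each $x_i^\pm$ vanishes on a non-zero ideal of $\CC[w]$.
\end{thm}

\section{The underlying category}\label{sec:category}

\subsection{The category $\HH$}
Fix an exchange datum, and let $R$ be the ring of the introduction. The objects of $\HH$ are finite direct sums of objects $Y^m\langle n\rangle$, and $Y^m=Y^m\langle0\rangle$. Morphisms and tensor products are given by
$$\Hom(Y^m\langle n\rangle,Y^{m'}\langle n'\rangle)=R_{(m'-m,\,n'-n)},\qquad Y^m\langle n\rangle\otimes Y^{m'}\langle n'\rangle=Y^{m+m'}\langle n+n'\rangle .$$
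Composition and tensor product of morphisms are both the product of $R$. Thus $\HH$ is a Krull--Schmidt symmetric monoidal category, and $\KK$ is a triangulated symmetric monoidal category. A non-zero morphism between indecomposables with the same index $\langle n\rangle$ is a scalar.

\subsection{Structure functions}
For $i\neq j$ let $c=\gcd(c_i,c_j)$, and put
$$\pi_{ij}(z,w)=z^{c_i/c}-w^{c_j/c},\qquad n_{ij}=b_{ij}c/c_i\in\ZZ .$$
The polynomial $\pi_{ij}$ is irreducible, and $n_{ji}=-n_{ij}$. We fix signs $s_{ij}$ such that the functions $\varphi_{ij}=s_{ij}\pi_{ij}^{n_{ij}}$ and $\varphi_{ii}=1$ satisfy
\begin{equation}\label{eq:unitary}
\varphi_{ij}(z,w)\,\varphi_{ji}(w,z)=1 .
\end{equation}
For a quiver, $\varphi_{ij}=\pm(z-w)^{b_{ij}}$. In general $\varphi_{ij}$ has degree $b_{ij}$ in $z$ and $-b_{ji}$ in $w$. Such binomials are familiar from quiver Hecke algebras \cite{KL}, and for $\ell=1$ condition $(*)$ is a coprimality condition like that of \cite{LZ}.

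Put $\eta_j(w)=\sum_r\eta_{j,r}w^r$, and regard $\varphi_{ij}$ as a unit of $\kk[z^{\pm1}][[w]]$. For each $i$, the rule
$$\sigma_i(\eta_j(w))=\varphi_{ij}(z,w)\,\eta_j(w)\qquad(j\in I)$$
defines a graded $\kk[z^{\pm1}]$-algebra automorphism of $R[z^{\pm1}]$. We write $\sigma_i\Cb$ for the complex obtained by applying $\sigma_i$ to the entries of the differential of $\Cb$.

\section{Exact chain complexes}\label{sec:exact}

\subsection{The definition}
A bounded complex $\Cb$ with differentials $d_n:C_n\to C_{n+1}$ is \textbf{linear with leading term} $Y^g$ if the following hold:
\begin{itemize}
\item $C_n=0$ for $n<0$, $C_0=Y^g$, and $C_n$ is a sum of objects $Y^m\langle n\rangle$;
\item for $n>0$, no non-zero morphism $C_n\to Y^m\langle n\rangle$ vanishes on $d_{n-1}$.
\end{itemize}

\begin{deftn}\label{def:exact}
Such a complex is \textbf{exact} if, for every $i\in I$:
\begin{enumerate}
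\item there is a chain map $K_i(z):\Cb\to\sigma_i\Cb$ over $R[z^{\pm1}]$ equal to $z^{g_i}$ on $C_0$;
\item for every $f\in\kk[z]$, the chain map
$$\omega_i(f)=\Res\big(f(z)\,\eta_i(z)\,K_i(z)\big):\ \Cb\longrightarrow\Cb\otimes Y^{y_i}\langle1\rangle$$
has a null-homotopy $F_i(f)$.
\end{enumerate}
It is \textbf{strongly exact} if moreover, for $n>0$, no non-zero morphism $Y^m\langle n\rangle\to C_n$ is killed by all the $F_i(f)$.
\end{deftn}

The map $\omega_i(f)$ is a chain map because $\sigma_i$ fixes the $\eta_{i,r}$ and $\eta_{i,r}\eta_{j,s}=0$ for $j\neq i$. We shall see that $K_i$ and $F_i(f)$ are unique. Condition (2) can be read degree by degree: the morphism $\omega_i(f)-d_{n-1}F_i(f)$ on $C_n$ vanishes on $d_{n-1}$, and it must factor through $d_n$. For $n=0$ this says that the $\eta_{i,r}$ with $r<-g_i$ factor through $d_0$. Strong exactness says that $C_{n+1}$ has no summand beyond those which these factorizations require.

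\begin{rk}\label{rk:source}
Take the quiver $1\leftarrow2\to3$ and $\beta=\alpha_1+\alpha_2+\alpha_3$. The normalized truncated $q$-character of $L[\beta]$ is $(1+A_1^{-1})(1+A_3^{-1})+A_1^{-1}A_2^{-1}A_3^{-1}$. In the notation of \cite{C1}, a complex whose summands match these monomials has $C_1=\mu_1Y[\beta]\oplus\mu_3Y[\beta]$ and $C_2=\mu_1\mu_3Y[\beta]$. The non-zero morphism $(\eta_2,0):C_1\to\mu_2\mu_1Y[\beta]$ vanishes on $d_0$ by \cite[Theorem~5.2]{C1}. But there is no non-zero morphism $C_2\to\mu_2\mu_1Y[\beta]$. So the factorization demanded by \cite[Definition~6.1]{C1}, taken literally, fails. Definition~\ref{def:exact} does not demand it, because the exponent $m$ of that summand of $C_1$ has $m_2=0$.
\end{rk}

\subsection{Modules}
We write $\{\,,\}$ for the anticommutator. If $E$ is a linear map on $\kk[w]$, we also denote it by $E(w)$, and $h(w)E(w)$ means $f\mapsto E(hf)$. In this subsection the field need not be algebraically closed.

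\begin{deftn}
A \textbf{module} is a finite-dimensional space $V=\bigoplus_{m\in M}V_m$ with linear maps $E_i,F_i:\kk[w]\to\End V$ and elements $K_i(z)\in\End V\otimes\kk(z)$, of respective weights $y_i$, $-y_i$ and $0$, subject to the following conditions.
\begin{enumerate}
\item[(M0)] $E_i$ and $F_i$ vanish on a non-zero ideal, and $K_i(z)$ commutes with $K_j(w)$. On $V_m$ we have $K_i(z)=z^{m_i}(\kappa+O(z^{-1}))$ with $\kappa$ invertible.
\item[(M1)] $K_i(z)E_j(w)=\varphi_{ij}(z,w)E_j(w)K_i(z)$ and $K_i(z)F_j(w)=\varphi_{ij}(z,w)^{-1}F_j(w)K_i(z)$.
\item[(M2)] $\{E_i(f),F_j(h)\}=\delta_{ij}\Res(fhK_i)$.
\end{enumerate}
Its character is $\ch V=\sum_m\dim V_m\,x^m$. A \textbf{denominator} of $V$ is a monic polynomial $G$ such that all $E_i,F_i$ vanish on $(G)$ and all $GK_i^{\pm1}$ are polynomial.
\end{deftn}

Submodules are graded subspaces stable under the $E_i$, the $F_i$ and the coefficients of the $K_i$ at infinity.

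\begin{lem}\label{lem:simple}
A simple module $V$ has a least weight $g$. The space $V_g$ is the joint kernel of the $F_i$, is simple under the coefficients of the $K_i$, and generates $V$ under the $E_i$. Moreover $E_i(f)^2=F_i(f)^2=0$, and for $i\neq j$ with $b_{ij}\geq0$,
\begin{equation}\label{eq:quadratic}
E_i(z)E_j(w)=-\varphi_{ij}(z,w)E_j(w)E_i(z),\qquad F_j(w)F_i(z)=-\varphi_{ij}(z,w)F_i(z)F_j(w).
\end{equation}
\end{lem}

\begin{proof}
The joint kernel of the $F_i$ is graded, $K$-stable and non-zero. If $N$ is a non-zero $K$-stable subspace of one of its weight spaces, the words in the $E_i$ applied to $N$ span a submodule, hence $V$. This gives the assertions on $V_g$.

By (M1), (M2) and \eqref{eq:unitary}, the operators $E_i(f)^2$ and $E_i(z)E_j(w)+\varphi_{ij}(z,w)E_j(w)E_i(z)$ commute with all $F_l$. By induction on $m\geq g$, they send $V_m$ into the joint kernel of the $F_l$. Since they raise weights, they vanish. For the other relations exchange $E$ and $F$ and start from the greatest weight.
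\end{proof}

On a space with weights in $g+\sum_i\ZZ y_i$, let $\varepsilon_j$ act by $(-1)^{e_j}$ in weight $g+\sum e_iy_i$.

\begin{rk}\label{rk:signs}
For $i\neq j$, replacing $E_i,K_i,F_j,K_j$ by $E_i\varepsilon_j,K_i\varepsilon_j,F_j\varepsilon_i,K_j\varepsilon_i$ changes the signs $s_{ij}$ and $s_{ji}$ and nothing else. So the characters and denominators of simple modules do not depend on the choice of signs.
\end{rk}

\subsection{Uniqueness}
Call a module \textbf{cyclic of weight} $g$ if a power of $z$ is a denominator and the module is generated under the $E_i$ by a non-zero $v\in V_g$ with $K_i(z)v=z^{g_i}v$.

\begin{prop}\label{prop:dictionary}
Exact complexes with leading term $Y^g$ correspond to cyclic modules of weight $g$ in which $E_i(f)^2=0$ for all $i,f$. Under this correspondence $\chi(\Cb)=\ch V$, and strongly exact complexes correspond to simple modules. Every exact complex has endomorphism ring $\kk$ in $\KK$.
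\end{prop}

\begin{proof}
Let $\Cb$ be linear with leading term $Y^g$, and let $V$ be the sum of the multiplicity spaces of its terms. Then $d=\sum_{i,r}E_i(w^r)\,\eta_{i,r}$ for operators $E_i(w^r)$ on $V$, almost all zero. The equation $d^2=0$ means that $E_i(f)^2=0$ for all $i,f$. The second condition of linearity means that $V$ is generated by the vector $v$ belonging to $C_0$. So the weight $g+\sum e_iy_i$ occurs only in degree $\sum e_i$, and $\chi(\Cb)=\ch V$.

Condition (1) of Definition~\ref{def:exact} is the first half of (M1). Since $v$ generates, it determines $K_i$. It also shows that $K_i$ is invertible over $\kk[z^{\pm1}]$, that the $K_i$ commute, and that $K_i=\pm z^{m_i}(1+O(z^{-1}))$ on $V_m$.

A homotopy $F_i(f)$ has scalar entries for degree reasons, and $dF_i(f)+F_i(f)d=\omega_i(f)$ is (M2). An operator of weight $-y_i$ that anticommutes with all $E_j$ kills $v$, hence is zero. Therefore $F_i(f)$ is unique, is linear in $f$, and vanishes when a high power of $z$ divides $f$. The same remark applied to $K_i(z)F_j(w)K_i(z)^{-1}-\varphi_{ij}(z,w)^{-1}F_j(w)$ gives the second half of (M1). Conversely, a cyclic module with $E_i(f)^2=0$ gives an exact complex by the same formulas.

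Strong exactness says that the joint kernel of the $F_i$ is $\kk v$. Then every non-zero submodule contains $v$, so $V$ is simple. The converse follows from Lemma~\ref{lem:simple}. Finally, a chain endomorphism has scalar entries and commutes with the $E_i$, so it is determined by its value on $v$. There are no non-zero morphisms $C_n\to C_{n-1}$, hence no non-zero homotopies.
\end{proof}

\begin{lem}\label{lem:unique}
Two simple cyclic modules of weight $g$ are isomorphic.
\end{lem}

\begin{proof}
Let $D\subset V\oplus V'$ be spanned by the words in the $E_i$ applied to $(v,v')$. It is a submodule by (M1) and (M2), and it projects onto both factors. Its intersection with either factor is stable under the $F_i$ and is zero in weight $g$. By Lemma~\ref{lem:simple} this intersection is zero. So $D$ is the graph of an isomorphism.
\end{proof}

This proves the first two assertions of Theorem~\ref{thm:1}. Existence will be proved together with Theorem~\ref{thm:2}. We denote the module of $\Cb[g]$ by $V(g)$.

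\begin{lem}\label{lem:factors}
\begin{enumerate}
\item If a simple module has a power of $z$ as denominator, it becomes some $V(g)$ after each pair $(F_i,K_i)$ is multiplied by a constant.
\item An exact complex with leading term $Y^g$ is an iterated cone of complexes $\Cb[g']\langle n\rangle[-n]$, and has $\Cb[g]$ as a quotient. In particular $\Cb[g]$ exists.
\item If $\Cb$ is exact and $a_i\geq0$ for all $i\in I$, then $Y^a\otimes\Cb$ is exact.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\kk$ is algebraically closed, $V_g$ is a line by Lemma~\ref{lem:simple}. On it $K_i$ is a unit of $\kk[z^{\pm1}]$ of degree $g_i$.

(2) Take a composition series of the module and apply (1). A short exact sequence of modules gives a termwise split sequence of complexes, hence a distinguished triangle.

(3) Replace $K_i$ by $z^{a_i}K_i$ and $F_i(f)$ by $F_i(z^{a_i}f)$.
\end{proof}

\section{Mutation of modules}\label{sec:mutation}

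Here the datum comes from a matrix $\widetilde B$, and $\kk$ may be any field of characteristic exponent $\ell$. For $P$ monic in $z$, let $\rho(P,A)$ be the resultant, that is, the determinant of multiplication by $A$ modulo $P$. Fix $k\in I$ and put $P_j(z,w)=\pi_{kj}(z,w)^{|n_{kj}|}$ for $j\neq k$. This polynomial is monic of degree $|b_{kj}|$ in $z$, and its leading term in $w$ is $\pm w^{|b_{jk}|}$.

\begin{thm}\label{thm:mutation}
Let $V$ be a simple module for $\widetilde B$ with denominator $G$. There is a simple module $V'$ for $\mu_k\widetilde B$ whose character in the cluster $x'$ equals $\ch V$. It has the denominator
$$G'(w)=G(w)^2\prod_{j\neq k}\rho\big(P_j(\cdot,w),G\big)^2 .$$
\end{thm}

We construct a space containing both $V$ and $V'$, and use it to carry the operators with $j\neq k$ from one to the other. Write $E,F,K,y,\varepsilon$ for $E_k,F_k,K_k,y_k,\varepsilon_k$.

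\subsection{The vertex $k$}
Let $\Gamma$ be a commutative $\kk$-algebra of parameters, to which we extend scalars without changing notation. Let $\OO=\Gamma[z]$, and let $\FF$ be its localization at the monic polynomials. By Lemma~\ref{lem:simple} the exterior algebra $\bigwedge\OO$ over $\Gamma$ acts on $V$ through $F$. Put
$$\VV={\textstyle\bigwedge\FF\otimes_{\bigwedge\OO}}V ,$$
and let $\psi(h)$ be left multiplication by $h\in\FF$, with weight $-y$. The commutative algebra $S$ generated by the coefficients of $K$ commutes with $E$ and $F$, so it acts on $\VV$. By (M2) there are unique operators $\sa(f),\sbb(f)$ on $\VV$, for $f\in\OO$, with
$$\sa(f)|_V=E(f),\quad\{\sa(f),\psi(h)\}=\Res(fhK),\qquad \sbb(f)|_V=0,\quad\{\sbb(f),\psi(h)\}=\Res(fh).$$
An operator that kills $V$ and commutes, or anticommutes, with all $\psi(h)$ is zero. It follows that the $\sa(f)$ and $\sbb(f)$ all anticommute and square to zero. We extend $\sa,\sbb,\psi$ linearly over $S$. For the same reason,
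\begin{equation}\label{eq:ab}
\sa(Gf)=\sbb(GKf),\qquad\psi(Gf)=0\qquad(f\in\OO).
\end{equation}
Put $\psi'(h)=\psi(K^{-1}h)$. Then $\{\sa(f),\psi'(h)\}=\Res(fh)$ and $\{\sbb(f),\psi'(h)\}=\Res(fhK^{-1})$. We define
$$V'=\ker\sa(\OO),\qquad E'(f)=\psi'(f),\quad F'(f)=\sbb(f),\quad K'=K^{-1}.$$
These operators preserve $V'$ and satisfy (M1) and (M2) for $i=j=k$.

Let $Q$ be monic of degree $q$. The residue pairing between $\OO/Q\OO$ and $Q^{-1}\OO/\OO$ is perfect. Choose $h_1,\dots,h_q\in Q^{-1}\OO$ lifting a basis of the latter. On $\ker\sbb(Q\OO)$, the operators $\sbb(z^r)$, $r<q$, and $\psi(h_s)$ generate an action of a split Clifford algebra, which is a matrix algebra. Since $\ker\sbb(\OO)=V$, we get
\begin{equation}\label{eq:clifford}
\ker\sbb(Q\OO)=\bigoplus_{J\subset\{1,\dots,q\}}\psi_JV\cong V^{\oplus 2^q},\qquad\psi_J=\prod_{s\in J}\psi(h_s).
\end{equation}
This also holds if $Q$ has coefficients in $S$ and an invertible leading coefficient. The operator
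$$\beta_q=\varepsilon\sbb(1)\,\varepsilon\sbb(z)\cdots\varepsilon\sbb(z^{q-1})$$
commutes with $\psi(\OO)$, $\sa$ and $S$. If $\zeta=\sum_J\psi_Jv_J$ and $J^c$ is the complement of $J$, then $\beta_q\psi_{J^c}\zeta$ is $\varepsilon^qv_J$ times a unit of $\Gamma$. This gives the following principle, for any graded subspace $W\subset V$.
\begin{itemize}
\item[(T)] If $N\subset\ker\sbb(Q\OO)$ is stable under the $\psi(h_s)$ and $\beta_qN\subset W$, then $N\subset\sum_J\psi_JW$. In particular $\beta_qN=0$ implies $N=0$.
\end{itemize}
All of this holds equally for $\sa,\psi',V'$ in place of $\sbb,\psi,V$. We write $\alpha_q$ for the analogue of $\beta_q$. Each vector of $\VV$ is killed by some $\sa(Q\OO)$, so $V'$ generates $\VV$ under $\psi'$.

\begin{lem}\label{lem:char}
The space $V'$ is obtained by extension of scalars from a finite-dimensional $\kk$-space, and $E',F'$ vanish on $(G^2)$. If its vectors of weight $m$ are given the weight $m'$, its character in the cluster $x'$ is $\ch V$.
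\end{lem}

\begin{proof}
Replace $f$ by $GK^{-1}f$ in \eqref{eq:ab}. This shows that $\psi'(G^2f)=0$ and that $\sbb(G^2f)$ kills $V'$. By \eqref{eq:clifford}, $\ker\sbb(G^2\OO)$ comes from a finite-dimensional $\kk$-space, and so does $V'$.

On a coset of $\ZZ y$ the number $m_k$ is constant, and $GK$ has degree $\deg G+m_k$. Apply \eqref{eq:clifford} to both sides of $\ker\sa(G\OO)=\ker\sbb(GK\OO)$. On this coset we get
$$\sum_m\dim V'_m\,x^m=(1+x^{-y})^{m_k}\sum_m\dim V_m\,x^m .$$
Now use \eqref{eq:xmut}.
\end{proof}

\subsection{Transfer of operators}
Let $P,Q\in\OO$ be monic of degrees $p,q$. A homogeneous operator $\Phi$ on $V$ commuting with $\varepsilon$ has \textbf{type} $(P,Q)$ if it satisfies one of the following sets of relations:
\begin{align*}
&\text{\textbf{covariant}:}&\Phi E(f)&=E(Pf)\Phi,& F(f)\Phi&=\Phi F(Qf),& PK\Phi&=Q\Phi K;\\
&\text{\textbf{contravariant}:}&E(f)\Phi&=\Phi E(Pf),& \Phi F(f)&=F(Qf)\Phi,& QK\Phi&=P\Phi K.
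\end{align*}

\begin{lem}\label{lem:lift}
\begin{enumerate}
\item A contravariant $\Phi$ has a unique extension $\tPhi$ to $\VV$ with $\tPhi\psi(h)=\psi(Qh)\tPhi$. It satisfies
$$QK\tPhi=P\tPhi K,\quad\sa(f)\tPhi=\tPhi\sa(Pf),\quad\sbb(f)\tPhi=\tPhi\sbb(Qf),\quad\tPhi\psi'(h)=\psi'(Ph)\tPhi .$$
\item For a covariant $\Phi$ there is a unique $\tPhi$ on $\VV$ with $\tPhi\psi(h)=\psi(h/Q)\tPhi$, $\tPhi V\subset\ker\sbb(Q\OO)$ and $\beta_q\tPhi|_V=\Phi$. It satisfies
$$PK\tPhi=Q\tPhi K,\quad\tPhi\sa(f)=\sa(Pf)\tPhi,\quad\tPhi\sbb(f)=\sbb(Qf)\tPhi,\quad\tPhi\psi'(h)=\psi'(h/P)\tPhi .$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The extension exists by the relation between $\Phi$ and $F$. The first three identities hold on $V$, and they are preserved on moving past each $\psi(h)$. The fourth follows from the first.

(2) Uniqueness is (T). By \eqref{eq:clifford}, the map $\zeta\mapsto(\xi\mapsto\beta_q\xi\zeta)$ identifies $\ker\sbb(Q\OO)$ with the coinduced module $\Hom_{\bigwedge\OO}(\bigwedge Q^{-1}\OO,V)$. Let $f/Q$ act on the source of $\Phi$ by $F(f)$. Then $\Phi$ is $\bigwedge\OO$-linear, so it comes from a $\bigwedge Q^{-1}\OO$-linear map $V\to\ker\sbb(Q\OO)$. This map extends to the required $\tPhi$.

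Consider in turn the first three identities, taking the first one coefficient by coefficient. Let $D$ be the difference of the two sides. Then $D\psi(h)=\pm\psi(h/Q)D$; for the identity with $\sa$ this uses the identity with $K$. Also $DV\subset\ker\sbb(Q\OO)$, and $\beta_qDV=0$ by the relations of $\Phi$. So $D=0$ by (T). The fourth identity follows from the first.
\end{proof}

Define an operator on $V'$ by $\Phi^\dagger=\tPhi|_{V'}$ in the contravariant case, and by $\Phi^\dagger=\alpha_p\tPhi|_{V'}$ in the covariant case. By Lemma~\ref{lem:lift}, $\Phi^\dagger$ satisfies the relations of type $(P,Q)$ for $E',F',K'$, with the opposite variance. In the covariant case its weight in $\VV$ is that of $\Phi$ plus $(p-q)y$. By uniqueness, $\Phi\mapsto\Phi^\dagger$ is $\Gamma$-linear and commutes with changes of $\Gamma$.

\begin{lem}\label{lem:products}
Let $\Phi$ and $\Psi$ have types $(P,Q)$ and $(P_1,Q_1)$, of degrees $p,q$ and $p_1,q_1$.
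\begin{enumerate}
\item If both are contravariant, then $(\Phi\Psi)^\dagger=\Phi^\dagger\Psi^\dagger$. If both are covariant, then $(\Phi\Psi)^\dagger=(-1)^{q(p_1+q_1)}\Phi^\dagger\Psi^\dagger$. Here $\Phi\Psi$ has type $(PP_1,QQ_1)$.
\item Let $\Phi$ be covariant and $\Psi$ contravariant, with $\Phi\Psi=\lambda\Psi\Phi$ for some $\lambda\in\Gamma$. If $\rho(Q,Q_1)$ is invertible, then $\rho(Q,Q_1)\,\Phi^\dagger\Psi^\dagger=\lambda\,\rho(P,P_1)\,\Psi^\dagger\Phi^\dagger$.
\item Let $\Phi$ be invertible and covariant of type $(P,P)$, so that $\Psi=\Phi^{-1}$ is contravariant of type $(P,P)$. If $\rho(P,G)$ is invertible, then $\Phi^\dagger\Psi^\dagger=\pm\rho(P,GK)/\rho(P,G)$ on each weight space.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The contravariant case is immediate. In the covariant case $\tPhi\varepsilon=(-1)^q\varepsilon\tPhi$. The polynomials $1,\dots,z^{q-1},Q,\dots,z^{q_1-1}Q$ differ from $1,\dots,z^{q+q_1-1}$ by a unitriangular matrix. Hence $\beta_q\tPhi\beta_{q_1}=(-1)^{qq_1}\beta_{q+q_1}\tPhi$, and likewise $\alpha_p\tPhi\alpha_{p_1}=(-1)^{qp_1}\alpha_{p+p_1}\tPhi$. The first identity shows that $\Phi\Psi$ lifts to $(-1)^{qq_1}\tPhi\tPsi$. The second gives the claim.

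(2) Moving $\beta_q$ past $\tPsi$ multiplies its arguments by $Q_1$, and similarly for $\alpha_p$ and $P_1$. So
$$\beta_q\tPsi\tPhi|_V=\rho(Q,Q_1)\Psi\Phi,\qquad\alpha_p\tPsi\tPhi|_{V'}=\rho(P,P_1)\Psi^\dagger\Phi^\dagger .$$
Put $D=\rho(Q,Q_1)\tPhi\tPsi-\lambda\tPsi\tPhi$. Then $D\psi(h)=\psi(hQ_1/Q)D$, the space $DV$ lies in $\ker\sbb(Q\OO)$, and $\beta_qDV=0$. The elements $z^rQ_1/Q$, $r<q$, lift a basis of $Q^{-1}\OO/\OO$. So $D=0$ by (T). Apply $\alpha_p$ and restrict to $V'$.

(3) The operator $D=\tPhi\tPsi$ commutes with all $\psi(h)$, and $\beta_pD|_V=1$. Use the lifts $h_s=z^{s-1}G/P$ in \eqref{eq:clifford}. Each $\psi(h_s)$ kills the image of $\tPhi$, by \eqref{eq:ab}. So only the top component of $Dv$ is non-zero, for $v\in V$. Since $\det\Res(z^{r-1}h_s)=\pm\rho(P,G)$, we get
$$D=\pm\rho(P,G)^{-1}\varepsilon^p\psi(h_1)\cdots\psi(h_p).$$
Now apply $\alpha_p$ on $V'$, and use $\det\Res(z^{r-1}h_sK)=\pm\rho(P,GK)$.
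\end{proof}

\subsection{The other vertices}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mutation}}]
By Remark~\ref{rk:signs} we may assume $s_{kj}=1$ for all $j\neq k$. Let $I_+$ and $I_-$ be the sets of $j\neq k$ with $b_{kj}\geq0$ and $b_{kj}<0$. Encode $E_j\varepsilon$ and $\varepsilon F_j$ by elements $\mathsf E_j(w),\mathsf F_j(w)$ of $\End V\otimes\kk[w]/(G)$, through
$$E_j(f)\varepsilon=\Res(f\mathsf E_j/G),\qquad\varepsilon F_j(f)=\Res(f\mathsf F_j/G).$$
The factors $\varepsilon$ do not affect (M1) and (M2) for indices other than $k$. By (M1), (M2) and \eqref{eq:quadratic}, the operators $\mathsf E_j(w)$, $\mathsf F_j(w)$ and $K_j(w)$ have types
$$(P_j,1),\qquad(1,P_j),\qquad(P_j,P_j).$$
They are contravariant for $j\in I_+$ and covariant for $j\in I_-$. For $K_j(w)$ the ring of parameters is $\kk(w)$.

Put $\theta=\prod_{j\in I_-}\varepsilon_j^{b_{kj}}$ on $\VV$. For each of the above operators, set $\Phi'=\Phi^\dagger$ if $j\in I_+$ and $\Phi'=\Phi^\dagger\theta^q$ if $j\in I_-$. In the first case $\theta$ commutes with $\Phi^\dagger$, and in the second $\theta\Phi^\dagger=(-1)^{p+q}\Phi^\dagger\theta$. By Lemma~\ref{lem:products}(1), $\Phi\mapsto\Phi'$ therefore respects products of operators of the same variance. By \eqref{eq:columns}, the operators $\mathsf E'_j,\mathsf F'_j,K'_j$ have the right weights for $\mu_k\widetilde B$. We define $E'_j,F'_j$ by reversing the encoding, using the operator $\varepsilon_k$ of the new datum.

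\emph{Relations involving $k$.} These are the relations given by the types. They are (M1), (M2) and $K'K_j'=K_j'K'$, with $\varphi'_{kj}=\varphi_{kj}^{-1}$ and $\varphi'_{jk}=\varphi_{jk}^{-1}$.

\emph{Two indices $j,l$ in the same set $I_\pm$.} The relations transfer directly, with $\varphi'_{jl}=\varphi_{jl}$, except for (M2) when $j=l$. Over $\kk[w,w']/(G(w),G(w'))$ that relation reads
$$\{\mathsf E_j(w),\mathsf F_j(w')\}=\Delta\cdot(GK_j)(w),\qquad\Delta=\frac{G(w)-G(w')}{w-w'} .$$
The left side has type $(P_j(z,w),P_j(z,w'))$. Since $(w-w')\Delta=0$, the right side has this type too, and its lift for this type is $\Delta$ times the lift of $(GK_j)(w)$. So the relation transfers.

\emph{Indices $j\in I_-$ and $l\in I_+$.} Let $r(w,w')=\rho(P_j(\cdot,w),P_l(\cdot,w'))$. At a zero of $r$ we have $w^{c_j}=z^{c_k}=w'^{c_l}$ for some $z$. By $(*)$, $w^{c_j}-w'^{c_l}$ is a power of $\pi_{jl}$. Thus $r$ is a constant times a power of $\pi_{jl}$. Setting $w'=0$ shows that the constant is $\pm1$ and that the degree in $w$ is $b_{jk}b_{kl}$. Hence
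$$\varphi'_{jl}(w,w')=r\,\varphi_{jl}(w,w'),\qquad\varphi'_{lj}(w',w)=r^{-1}\varphi_{lj}(w',w)$$
are structure functions for $\mu_k\widetilde B$.

Now apply Lemma~\ref{lem:products}(2). For the pairs $(\mathsf E_j,\mathsf F_l)$ and $(\mathsf F_j,\mathsf E_l)$ both resultants are $1$, which gives (M2). If one operator is $K_j$ or $K_l$, its parameter is transcendental, so $r$ is invertible. For $(K_j,K_l)$ both resultants are $r$, so $K'_j$ and $K'_l$ commute. For the four remaining pairs one resultant is $r$ and the other is $1$, and we obtain (M1) for $\varphi'$.

\emph{Condition (M0) and the denominator.} Let $\Psi$ be $K_j(w)$ if $j\in I_+$ and $K_j(w)^{-1}$ if $j\in I_-$. Then
$$\tPsi\,\psi(h_1)\cdots\psi(h_s)v=\psi(P_jh_1)\cdots\psi(P_jh_s)\Psi v .$$
So in weight $m$ the operator $\Psi^\dagger$ has degree $m_j$ in $w$ if $j\in I_+$ and degree $-m_j$ if $j\in I_-$, with invertible leading coefficient. Since $P_j$ is weighted homogeneous, $\rho(P_j,GK)/\rho(P_j,G)$ has degree $|b_{jk}|m_k$ in $w$, again with invertible leading coefficient. By Lemma~\ref{lem:products}(3), $K'_j$ has degree $m_j+[b_{jk}]_+m_k=m'_j$, as required.

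The operators $G(w)K_j(w)^{\pm1}$ are defined over $\kk[w]$, and so are their transfers. Moreover $\rho(P_j,GK)\rho(P_j,GK^{-1})=\rho(P_j,G)^2$. With Lemmas~\ref{lem:products}(3) and~\ref{lem:char}, this shows that $G'$ is a denominator.

\emph{Simplicity.} Let $W'\subset V'$ be a submodule, and let $\WW\subset\VV$ be generated by $W'$ under $\psi'$. It is stable under $\sa,\sbb,\psi$ and $S$. By the argument for \eqref{eq:clifford}, $\WW\cap V'=W'$, and $W=\WW\cap V$ generates $\WW$ under $\psi$.

Let $\Phi$ be one of $\mathsf E_j,\mathsf F_j,K_j$. From $\Phi^\dagger W'\subset W'$ we get $\tPhi W'\subset\WW$. This is clear in the contravariant case, and follows from (T) for $\sa$ and $\psi'$ in the covariant case. Hence $\tPhi\WW\subset\WW$ and $\Phi W\subset W$. So $W$ is a submodule of $V$, and $W'$ is $0$ or $V'$.
\end{proof}

\section{Cluster monomials as Euler characteristics}\label{sec:cluster}

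\subsection{Existence of the complexes}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2}(1)}]
In its own seed, $u$ is a monomial with an exponent $m$ such that $m_i\geq0$ for $i\in I$. The line of weight $m$ with $E_i=F_i=0$ and $K_i=z^{m_i}$ is a simple module with character $u$. Apply Theorem~\ref{thm:mutation} along a sequence of mutations leading to the initial seed. The denominator remains a power of $z$. By Remark~\ref{rk:signs} and Lemma~\ref{lem:factors}(1) we obtain a module $V(g)$ with character $u$. Its least weight $g$ is the $g$-vector of $u$. Proposition~\ref{prop:dictionary} gives $\Cb[g]$.
\end{proof}

\begin{cor}
Assume that some cluster has $g$-vectors equal, modulo frozen directions, to the opposites of the standard basis vectors. Then $\Cb[g]$ exists for every $g\in M$, and the $\chi(\Cb[g])$ form a $\ZZ$-basis of the upper cluster algebra.
\end{cor}

\begin{proof}
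Write $g=g^0+a$, where $g^0$ is the $g$-vector of a monomial in that cluster and $a_i\geq0$ for $i\in I$. Lemma~\ref{lem:factors} gives $\Cb[g]$. By Theorem~\ref{thm:mutation}, in every seed $\ch V(g)$ is a Laurent polynomial with a least exponent, whose coefficient is $1$.

On the part of $V(g)$ with weights in $g+\NN y_k$ we have $K_k=z^{g_k}$. For $r\geq[-g_k]_+$ the operator $E_k(z^r)$ anticommutes there with all $F_i$, hence vanishes. The other $E_k(z^r)$ and the corresponding $F_k(z^r)$ generate a split Clifford algebra. So this part has character $x^g(1+x^{y_k})^{[-g_k]_+}$. By \eqref{eq:columns} and \eqref{eq:xmut}, the least exponent after mutation is $(g+[-g_k]_+y_k)'$, which is the tropical mutation of $g$. Under our hypothesis, any family indexed by $g\in M$ that is pointed in every seed at the tropical transform of $g$ is a basis, by \cite[Theorem~1.2.1]{Qin}.
\end{proof}

\subsection{Exchange triangles}

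\begin{proof}[\textbf{Proof of Theorem~\ref{thm:3}}]
Let $g$ be the least exponent of $uu'$. It suffices to find an exact complex $X_\bullet$ with $\chi(X_\bullet)=uu'$. Indeed, the characters $\ch V(g')$ are linearly independent, having distinct least exponents. So the module of $X_\bullet$ has exactly two composition factors, with characters $M_+$ and $M_-$. Lemma~\ref{lem:factors}(2) gives the triangle, which does not split because $\End(X_\bullet)=\kk$. If $u$ or $u'$ is initial, then $\Cb[u]\otimes\Cb[u']$ is exact by Lemma~\ref{lem:factors}(3).

In general we specialize a simple module defined over the field $\kk(\tau)$. Work in a seed where the relation is the mutation at $k$. Take vectors $v_0,v_1$ of weights $[-y_k]_+$ and $[y_k]_+$, and set
$$E_k(f)v_0=f(0)v_1,\qquad F_k(f)v_1=-\tau f(0)v_0,\qquad K_k=1-\tau/z .$$
For $j\neq k$ set $E_j=F_j=0$. Let $K_j$ act on $v_0$ by $z^{[-b_{jk}]_+}$ and on $v_1$ by $s_{jk}z^{[b_{jk}]_+}$. This is a simple module over $\kk(\tau)$ with character $M_++M_-$. It has a denominator in $\kk[\tau][z]$ that is congruent to a power of $z$ modulo $\tau$. Theorem~\ref{thm:mutation} preserves this property. We obtain a simple module $V$ for the initial seed, with character $uu'$ and with such a denominator $G$.

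The space $V_g$ is spanned by one vector $v$. Rescale $(F_i,K_i)$ so that the eigenvalue of $GK_i$ on $v$ is monic. This eigenvalue divides $G^2$. So it lies in $\kk[\tau][z]$ and is congruent to a power of $z$ modulo $\tau$.

Let $L$ be the $\kk[\tau]$-span of the words in the $E_i(z^r)$ applied to $v$. It spans $V$, and it is finitely generated because $G\in\kk[\tau][z]$ is monic. By (M1) and (M2) it is stable under the coefficients of the $K_i^{\pm1}$ and under the $F_i(z^r)$. Hence $L/\tau L$ is a cyclic module of weight $g$ with character $uu'$. It satisfies $E_i(f)^2=0$, because $V$ does. Its complex is the required $X_\bullet$.
\end{proof}

\subsection{An obstruction}
Suppose that $b_{ij}=1=-b_{ji}$. Let $u=x^{g'}(1+x^{y_i})$ and $u'=x^{g''}(1+x^{y_j})$ be obtained by mutating the initial seed at $i$ and at $j$, and put $g=g'+g''$. Then
$$uu'=x^g(1+x^{y_i}+x^{y_i+y_j})+x^{g+y_j}$$
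is an exchange relation, namely one of the five in the pentagon of $i$ and $j$.

Let $\mathcal G$ be an additive monoidal category in which every object is a finite sum of objects that have weights in $M$. Assume that weights add under $\otimes$, that morphisms from weight $m$ to weight $m'$ vanish unless $m\leq m'$, and that tensoring with a non-zero object is faithful. The category $\HH$ is an example.

\begin{prop}\label{prop:nogo}
Let $\Cb=(A\xrightarrow{d}B)$ and $\Cb'=(A'\xrightarrow{d'}B')$ be complexes over $\mathcal G$ with $d,d'\neq0$, whose terms have weights $g',g'+y_i$ and $g'',g''+y_j$. There is no distinguished triangle with middle term $\Cb\otimes\Cb'$ whose outer terms are, in either order, a complex $T_\bullet$ with all terms of weight $g+y_j$ and a complex with no term of that weight.
\end{prop}

\begin{proof}
Taking the part of weight $g+y_j$ is an additive functor, since $\leq$ is a partial order. Apply it to such a triangle. The map between $T_\bullet$ and $\Cb\otimes\Cb'$ becomes a homotopy equivalence between $T_\bullet$ and the object $A\otimes B'$, placed in degree $1$. Compose the original map with an inverse of this equivalence. We get a chain map from $A\otimes B'$ to $\Cb\otimes\Cb'$, or in the other direction, whose component on $A\otimes B'$ is the identity. Its component on $B\otimes A'$ is zero, as the two weights are incomparable. In the first case this forces $d\otimes\mathrm{id}_{B'}=0$, and in the second $\mathrm{id}_A\otimes d'=0$. Both contradict faithfulness.
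\end{proof}

\section{$q$-characters as Euler characteristics}\label{sec:q}

We use the datum of Section~\ref{sec:qaa} and write $\alpha=(i,a)$ and $\beta=(j,b)$ for its vertices. We split the Yangian generators according to their poles, and then twist them so that they satisfy (M1) and (M2).

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2}(2)}]
Let $W$ be the module of Theorem~\ref{thm:GTL}, with highest weight vector $v$.

\emph{Splitting.} The maps $x_j^-$ and $2x_j^+$ factor through a finite-dimensional quotient of $\CC[w]$. By the Chinese remainder theorem they are sums of components supported at points $b\in\CC$. By \eqref{eq:yangian}, the components at $b$ multiply the generalized eigenvalue of $\xi_i(z)$ by $(z-b-B_{ij})/(z-b+B_{ij})$ and by its inverse, respectively. So only integers $b$ occur.

Using $w-b$ as coordinate, denote the components at $b$ by $e^-_\beta$ and $e^+_\beta$. They are linear maps on $\CC[[w]]$ that vanish on a power of $w$, of weights $y_\beta$ and $-y_\beta$. Let $\kappa_\alpha(z)$ be the Laurent expansion of $\xi_i(z+a)$ at $z=0$. The relations \eqref{eq:yangian} and the residue theorem give
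\begin{equation}\label{eq:local}
\kappa_\alpha(z)e^\mp_\beta(w)=\lambda_{\alpha\beta}(z,w)^{\pm1}e^\mp_\beta(w)\kappa_\alpha(z),\qquad[e^+_\alpha(f),e^-_\beta(h)]=\delta_{\alpha\beta}\Res(fh\kappa_\alpha),
\end{equation}
where
$$\lambda_{\alpha\beta}(z,w)=\frac{z-w+a-b-B_{ij}}{z-w+a-b+B_{ij}} .$$
The vector $v$ generates $W$ under the $e_\beta^-$ and spans the joint kernel of the $e_\beta^+$.

\emph{Twisting operators.} Let $\gamma_\beta(z,w)\in\CC[[z,w]]^\times$ be given for all $\beta$. We claim that there is a weight-preserving automorphism $T(z)$ of $W[[z]]$ that fixes $v$, commutes with the $\kappa_\alpha$, and satisfies
$$T(z)\,e_\beta^\mp(w)=\gamma_\beta(z,w)^{\pm1}e_\beta^\mp(w)\,T(z).$$
Indeed, regard $z$ as a parameter. The operators $\gamma_\beta^{\pm1}e^\mp_\beta$ on $W[[z]]$ again satisfy \eqref{eq:local}. The vector $v$ still generates, and it still spans the joint kernel. The argument of Lemma~\ref{lem:unique}, over $\CC[[z]]$, produces the graph of $T(z)$. Any two such operators commute, as one checks on words applied to $v$.

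The function $\lambda_{\alpha\beta}$ has order $b_{\alpha\beta}$ along $z=w$. So $\nu_{\alpha\beta}=-\varphi_{\alpha\beta}/\lambda_{\alpha\beta}$ is a unit of $\CC[[z,w]]$. It satisfies $\nu_{\alpha\beta}(z,w)\nu_{\beta\alpha}(w,z)=1$ and $\nu_{\alpha\alpha}(0,0)=1$. Order the vertices totally. Let $\gamma_{\alpha\beta}$ be $\nu_{\alpha\beta}$, $1+\nu_{\alpha\alpha}$ or $1$, according as $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$. These are units, and
\begin{equation}\label{eq:gamma}
\gamma_{\alpha\beta}(z,w)/\gamma_{\beta\alpha}(w,z)=\nu_{\alpha\beta}(z,w).
\end{equation}
Let $T_\alpha(z)$ and $T'_\alpha(z)$ be the operators attached to the families $(\gamma_{\alpha\beta}(z,w))_\beta$ and $(-\gamma_{\beta\alpha}(w,z)^{-1})_\beta$.

\emph{The module.} Define
$$E_\alpha(z)=e^-_\alpha(z)T_\alpha(z),\qquad F_\alpha(z)=T'_\alpha(z)e^+_\alpha(z),\qquad K_\alpha=T'_\alpha\kappa_\alpha T_\alpha .$$
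The first formula means $E_\alpha(f)=\sum_re_\alpha^-(z^rf)T_{\alpha,r}$, where $T_\alpha=\sum_r T_{\alpha,r}z^r$, and the second is read in the same way. These sums are finite.

In the product $E_\alpha(z)F_\beta(w)$, move $T'_\beta(w)$ to the left and $T_\alpha(z)$ to the right. This produces the factor $-\gamma_{\alpha\beta}(z,w)\gamma_{\alpha\beta}(z,w)^{-1}=-1$. Therefore
$$\{E_\alpha(z),F_\beta(w)\}=T'_\beta(w)\,[e^+_\beta(w),e^-_\alpha(z)]\,T_\alpha(z),$$
which gives (M2). By \eqref{eq:gamma}, relation (M1) holds with the function $-\lambda_{\alpha\beta}\nu_{\alpha\beta}=\varphi_{\alpha\beta}$.

On $v$, the series $K_\alpha$ acts by $z^{\mm_\alpha}$ times a unit of $\CC[[z]]$. Dividing $T'_\alpha$ by this unit, we may assume that $K_\alpha v=z^{\mm_\alpha}v$. Since the $T_\alpha$ and $T'_\alpha$ are invertible and preserve weights, $v$ generates $W$ under the $E_\alpha$ and spans the joint kernel of the $F_\alpha$. By (M1), the $K_\alpha^{\pm1}$ are then Laurent polynomials and (M0) holds.

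We have made $W$ into a simple cyclic module of weight $\mm$ without changing its weight spaces. Proposition~\ref{prop:dictionary} and Theorem~\ref{thm:GTL} finish the proof. This also completes the proof of Theorem~\ref{thm:1}.
\end{proof}

\begin{cor}\label{cor:trunc}
Let $\mathfrak g$ be of type $A$, $D$ or $E$, and let $\xi$ be any height function. Let $\mm$ be a dominant monomial in the $Y_{i,p}$ with $p\in\xi(i)-2\NN$. For the datum with vertex set $J=\{(i,a)\mid a<\xi(i)\}$, the strongly exact complex with leading term $Y^{\mm}$ exists, and its Euler characteristic is the truncated $q$-character of $L(\mm)$. This applies to every simple module of every category $\mathcal C_\xi^{(l)}$, in particular to the $L[\beta]$.
\end{cor}

\begin{proof}
Truncation keeps the monomials $\mm\prod A_{i,a}^{-e_{i,a}}$ with $e$ supported on $J$ \cite{HL10,HL16}. The sum of the corresponding weight spaces of $V(\mm)$ is generated by $v$ under the $E_\alpha$ with $\alpha\in J$. It is stable under the $F_\alpha$, and is killed by those with $\alpha\notin J$. So it is a simple cyclic module for the smaller datum, and Proposition~\ref{prop:dictionary} applies.
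\end{proof}

\end{document}
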